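# Sharp Bounds for Rényi Divergences of All Orders in the Poisson Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Rényi divergence of a Bernoulli convolution from the Poisson law, uniformly in the order and with the best leading constant for every order. For the infinite order, we find the largest possible value in the non-degenerate case, and the best constant in a bound valid without restrictions.

## 1. Introduction

Consider a sum $W=X_1+\dots+X_n$ of independent Bernoulli variables with $\mathbb P\{X_j=1\}=p_j=1-q_j$, and put
$$\lambda=\sum p_j>0,\qquad \lambda_2=\sum p_j^2,\qquad \theta=\lambda_2/\lambda .$$
We compare $W$ with a Poisson variable $Z$ of mean $\lambda$, writing
$$w_k=\mathbb P\{W=k\},\qquad v_k=\mathbb P\{Z=k\},\qquad f_k=w_k/v_k .$$
For the relative entropy $D=\sum w_k\log f_k$ and the Pearson distance $\chi^2=\sum v_k(f_k-1)^2$, Bobkov, Chistyakov and Götze proved the following.

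**Theorem 1.1** [3]. *If $\theta\le1/2$, then $D\le\chi^2\le c\,\theta^2$ with an absolute constant $c$.*

The estimate $\chi^2\le2(\sqrt e-1)^2\theta^2(1-\theta)^{-3}$ of Zacharovas and Hwang [9] allows one to take $c=6.74$. Borisov and Vorozheikin [5] gave conditions under which $\chi^2\sim\theta^2/2$.

Both distances belong to the scale of Rényi divergences
$$D_\alpha=\frac1{\alpha-1}\log\sum_k v_kf_k^\alpha,\qquad D_1=D,\qquad D_\infty=\log\max_kf_k,$$
which is non-decreasing in $\alpha>0$ (cf. [7]), with $D_2=\log(1+\chi^2)$. Theorem 1.1 was extended in [4] to every fixed $\alpha>1$, with constants depending on $\alpha$ in an unspecified way.

For $\alpha=\infty$, Dümbgen and Wellner [6] showed that $\max f_k\le(1-\max p_j)^{-1}$, and that $\max f_k\le e^\theta$ when $\lambda\le1$. They conjectured that always $\max f_k\le(1-\theta)^{-1}$.

Under the hypothesis of Theorem 1.1, we treat all orders at once.

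**Theorem 1.2.** *If $\theta\le1/2$, then for all $0<\alpha\le\infty$,*
$$D_\alpha\le\min\Big\{\frac{\max(\alpha,2)}4\,\theta^2(1+40\theta),\ \theta\Big\}.\tag{1.1}$$
*Moreover, for $\alpha\ge10^4$,*
$$D_\alpha\le\frac\alpha4\,\theta^2.\tag{1.2}$$
*For every finite $\alpha$, the factor $\max(\alpha,2)/4$ is best possible. For $\alpha=\infty$ and every $\theta\le1/2$, equality in (1.1) is attained when $n=1$.*

Without a restriction on $\theta$, the density ratio has another sharp bound. Let $I_0$ be the modified Bessel function, and put
$$B(y)=\sqrt{2\pi y}\,e^{-y}I_0(y),\qquad c_*=\max_{y>0}B(y)=1.17516\ldots$$

**Theorem 1.3.** *If $\theta<1$, then for all $k\ge0$,*
$$\mathbb P\{W=k\}\le\frac{c_*}{\sqrt{1-\theta}}\ \mathbb P\{Z=k\},\tag{1.3}$$
*and $c_*$ is best possible. In particular, $D_\alpha\le\frac12\log\frac1{1-\theta}+0.162$ for all $\alpha$.*

The two theorems replace the conjectured bound $(1-\theta)^{-1}$ by a strictly smaller one for every $0<\theta<1$. Adding more and more trials with $p_j=1$ turns (1.3) into the sharp inequality $w_k\le c_*/\sqrt{2\pi\,{\rm Var}(W)}$ of Baillon, Cominetti and Vaisman [1].

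Section 2 collects elementary estimates. In Section 3 we show that a violation of our bounds on $f_k$ would also occur for a binomial variable plus a Poisson variable, with strong algebraic relations between the parameters. These relations are used in Section 4 to bound the density ratio for $\theta\le 1/2$, and finite orders are treated in Section 5. Sections 6–7 contain the proof of Theorem 1.3.

## 2. Elementary Upper Bounds

Put $P=\max p_j$, so that $\theta\le P\le\min(1,\sqrt{\lambda\theta})$.

**Lemma 2.1.** *We have $f_0\le1$, $f_1\le e^\theta$, and*
$$f_k\le\exp\big\{\theta\,\big(k(1+CP)-\lambda/2\big)\big\}\tag{2.1}$$
*with $C=2.5$. If $P\le0.22$, one may take $C=1.2$.*

**Proof.** Since $q_j\le e^{-p_j-p_j^2/2}$,
$$w_k\le\frac{e^{-\lambda-\lambda_2/2}}{k!}\Big(\sum p_je^{p_j+p_j^2/2}\Big)^k.$$
As $e^{p+p^2/2}\le1+p+Cp^2$ on $[0,P]$, we get (2.1), and hence $f_0\le1$.

For $k=1$ we follow [6] and replace $p_j$ by $sp_j$, $0<s<1$. With $r_j=p_j/(1-sp_j)$ and $R=\sum r_j$,
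$$\log f_1=s\lambda+\sum\log(1-sp_j)+\log\frac R\lambda,\qquad \frac d{ds}\log f_1=\lambda-\Big(R-\frac1R\sum r_j^2\Big).$$
The last bracket increases in each $r_i$, its partial derivative being at least $(1-r_i/R)^2$. Since $r_j\ge p_j$, the bracket is at least $\lambda-\theta$. Integration over $s$ gives $\log f_1\le\theta$. ∎

The next estimate is obtained by the method of [9].

**Lemma 2.2.** *If $\theta\le1/2$, then $\chi^2\le\frac12\theta^2(1+12\theta)$.*

**Proof.** Write $\prod(1+p_jz)e^{-p_jz}=\sum a_lz^l$, so that $a_0=1$, $a_1=0$, $a_2=-\lambda_2/2$. The Charlier–Parseval identity [9] states that $1+\chi^2=\sum l!\,a_l^2\lambda^{-l}$.

The squared modulus of the product is at most $e^{\lambda_2|z|^2}$. Integrating it against the density $(\pi\rho^{-1})^{-1}e^{-\rho|z|^2}$ on $\mathbb C$, with $\rho=\frac32\lambda_2$, gives $\sum l!\,a_l^2\rho^{-l}\le3$. The terms with $l\ge3$ contribute at most $3-1-\frac29=\frac{16}9$ to this sum. Since $\rho\le\lambda$, we get $\chi^2\le\frac12\theta^2+\frac{16}9(\frac32\theta)^3$. ∎

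## 3. Extremal Distributions

From now on, $W$ may include an independent Poisson summand of mean $\mu\ge0$, which contributes $\mu$ to $\lambda$ and nothing to $\lambda_2$. Such laws are limits of Bernoulli convolutions. Put
$$\Phi(\theta)=\frac56\log\frac1{1-\theta}-\frac\theta6,\qquad \kappa_0=(1-\theta)\Phi'(\theta)=\frac{4+\theta}6 .$$
For a fixed $k\ge2$, consider two problems in this larger class:

- (A) maximize $f_ke^{-\Phi(\theta)}$ subject to $\theta\le1/2$;
- (B) maximize $f_k\sqrt{1-\theta}$.

The first reduction goes back to Hoeffding [8]; see also [1].

**Lemma 3.1.** *If the supremum in (A) or (B) exceeds $1$, it is attained by the sum of an integer constant and two independent variables, each binomial or Poisson.*

**Proof.** The supremum may be approached by Bernoulli convolutions. Indeed, first increase $\mu$ slightly, which decreases $\theta$, and then approximate the Poisson summand by a binomial one.

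Fix $n,\lambda,\lambda_2$. Among the maximizers of $w_k$, choose one with the largest $\sum p_j^3$. As a function of three coordinates with fixed sum and sum of squares, $w_k$ is affine in their product. If they are distinct and lie in $(0,1)$, the product can be moved in both directions. Then $w_k$ must stay constant, while $\sum p_j^3$ can be increased, which is impossible. So the $p_j$ take at most two values in $(0,1)$.

By (2.1), along a maximizing sequence $\lambda\le7k$, and $\theta$ stays away from zero, hence so does $\lambda\ge\theta$. It remains to pass to a convergent subsequence. ∎

Take such a maximizer and discard the vanishing $p_j$. Note that $0<\theta<1$. The Karush–Kuhn–Tucker conditions apply, the constraint $\theta\le1/2$ being regular because $\theta$ decreases in $\mu$. They give the first-order conditions for $\log f_k-\gamma\theta$ with some $\gamma>0$. In terms of $\kappa=\gamma(1-\theta)$:

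- in (A), $\kappa=\kappa_0$ if $\theta<1/2$, and $\kappa\ge\kappa_0$ if $\theta=1/2$;
- in (B), $\kappa=1/2$.

**Lemma 3.2.** *In problem (A), and in problem (B) if $\theta>1/2$, this maximizer is the sum of a binomial variable with parameters $n\ge1$, $0<p<1$, and a Poisson variable of mean $\mu>0$.*

**Proof.** Write $\nabla w_l=w_{l-1}-w_l$, and let $w^{(j)}$ be the law of $W-X_j$. The derivatives of $\log w_k$ in $p_j$ and $\mu$ are $y_j=\nabla w_k^{(j)}/w_k$ and $y_0=\nabla w_k/w_k$. Put $\delta=k-\lambda$, $g=\gamma/\lambda$ and $c=(\delta-\gamma\theta)/\lambda$. The first-order conditions read
$$y_j=c+2gp_j\quad(p_j<1),\qquad y_j\ge c+2g\quad(p_j=1),\qquad y_0\le c,\tag{3.1}$$
with $y_0=c$ if $\mu>0$.

Summing the covariances of the summands of $W$ with $1_{\{W=l\}}$ gives
$$(l-\lambda)w_l=\sum p_jq_j\nabla w_l^{(j)}+\mu\nabla w_l.\tag{3.2}$$
Take $l=k$ and use (3.1), together with $\sum p_jq_j+\mu=\lambda(1-\theta)$. With $\bar p=\sum p_j^3/\lambda_2\in[\theta,1]$, we obtain
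$$\delta=\gamma(1+\theta-2\bar p),\qquad c=g(1-2\bar p),\qquad|\delta|\le\kappa.\tag{3.3}$$

Suppose that some $p_i=1$. Then $y_i=1-w_{k+1}/w_k\le1$, and $y_i\ge c+2g>0$. Apply $\nabla$ to (3.2) at $l=k+1$, using $q_j\nabla^2w^{(j)}_{k+1}=(y_j-y_i)w_k$. This gives
$$1-(1+\delta)y_i=\sum_j p_j(y_i-y_j)+\mu(y_i-y_0)\ge2g\Big(\sum p_jq_j+\mu\Big)=2\kappa .$$
If $\delta>-1$, then $\kappa<1/2$. If $\delta\le-1$, then $2\kappa\le-\delta\le\kappa$. Both are impossible, so all $p_j<1$.

Suppose that $\mu=0$, so that $n\ge k$. Apply $\nabla$ to (3.2) at $l=k$, using $p_j\nabla^2w^{(j)}_k=(y_0-y_j)w_k$. This gives $1+(1-\delta)y_0=\sum q_j(y_j-y_0)$, that is,
$$2\kappa=1+(1-\delta)c-(c-y_0)(n-k+1)\le1+(1-\delta)c .$$
If $\delta>1$, then $c\ge y_0\ge-1$ yields $2\kappa\le\delta\le\kappa$, which is impossible. So $\delta\le1$ and $\lambda\ge1$.

In problem (A), $(1-\delta)c\le(1-\delta)\delta/\lambda\le1/4$, which contradicts $\kappa\ge2/3$. In problem (B), (3.3) gives $c<0$ and $\delta\le1/2$, which contradicts $\kappa=1/2$. Hence $\mu>0$, and Lemma 3.1 completes the proof. ∎

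For this maximizer, put
$$q=1-p,\qquad p'=np/\lambda,\qquad q'=1-p',\qquad d=pq',$$
so that $\theta=pp'$ and $1-\theta=q+d$. Let $N$ have the conditional law of the binomial summand given $W=k$:
$$\mathbb P\{N=j\}\ \propto\ \binom nj\binom kj\,j!\,x^j,\qquad x=\frac p{q\mu}.\tag{3.4}$$
Denote by $m$ and $V$ its mean and variance, and put
$$t=\frac mn,\quad t'=\frac mk,\quad \nu=\min(n,k),\quad K=\max(n,k),\quad \Lambda=k+\gamma d,\quad u=\frac\gamma\Lambda .$$

**Lemma 3.3.** *We have $0<u<1$ and*
$$t=\frac p{1-qu},\qquad t'=\frac{p'}{1-du},\qquad V=m\gamma qq'(2-u).\tag{3.5}$$
*In particular,*
$$\frac pq=\frac{(1-u)t}{1-t},\qquad\frac{p'}{q'}=\frac{(1-pu)t'}{1-t'}.\tag{3.6}$$

**Proof.** By (3.3), $\delta=\gamma(q-d)$, so $\lambda=\Lambda(1-qu)$ and $k=\Lambda(1-du)$. Also $y_j=(t-p)/(pq)$ equals $g$, by (3.1) and (3.3). Hence $m=np(1+qg)=p'\Lambda$. This gives $t$ and $t'$, and $t<1$ implies $u<1$.

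Summing the relation $(j+1)\mathbb P\{N=j+1\}=x(n-j)(k-j)\mathbb P\{N=j\}$ gives $m=x\big(V+(n-m)(k-m)\big)$. Therefore
$$\frac Vm=\frac{qq'\Lambda}p\big[(1-qu)-(1-u)(1-pu)\big]=\gamma qq'(2-u).\qquad∎$$

## 4. The Density Ratio in the Non-Degenerate Case

We shall compare (3.5) with an upper bound on $V$. Put $t_1=\min(t,t')$, $t_2=\max(t,t')$ and $z=t_1(1-t_2)\le1/4$.

**Lemma 4.1.** *If $\nu\ge2$, then $(0.94+z)V\le m(1-t_2)$.*

**Proof.** Since (3.4) is symmetric in $n$ and $k$, the variable $N$ is distributed as a sum of $\nu$ Bernoulli$(p)$ variables, conditioned to total $K$ together with the Poisson summand. Let $\pi_{ij}$ be the conditional joint probabilities of two of them. Let $-\rho$ be their conditional covariance, and $v=t_2(1-t_2)$ their conditional variance. Then
$$\rho=\pi_{10}^2-\pi_{00}\pi_{11},\qquad\pi_{10}=v+\rho,\qquad V=\nu v-\nu(\nu-1)\rho .$$

By Newton's inequalities, the law $(h_j)$ of the sum of the remaining summands satisfies $Kh_Kh_{K-2}\le(K-1)h_{K-1}^2$. Hence $K\rho\ge\pi_{10}^2\ge v^2+2v\rho$. Since $z=\nu v/K$, it follows that
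$$\frac V{m(1-t_2)}\le1-\frac{(\nu-1)z}{\nu-2z}\le\frac{2-3z}{2-2z}.$$
Finally, $\frac{2-2z}{2-3z}\ge0.94+z$, because $3z^2-1.18z+0.12>0$. ∎

**Proposition 4.2.** *If $\theta\le1/2$, then $f_k\le e^{\Phi(\theta)}$ for all $k\ge2$. Consequently, $D_\infty\le\theta$.*

**Proof.** The function $\Phi$ is convex, with $\Phi(0)=0$ and $\Phi(1/2)<0.495$. So the second claim follows from the first one and Lemma 2.1.

If the first claim fails, take the maximizer in problem (A). By (3.5) and (3.6),
$$\kappa(2-u)=\frac Vm\Big(1+\frac pq+\frac{p'}{q'}\Big)=\frac{VH}{m(1-t_2)},$$
where, with $s=z/(1-t_1)\le t_1$,
$$H=\begin{cases}1-put'+(1-u)s,&t\le t',\\ 1-u(t-qs)+(1-u)s,&t\ge t'.\end{cases}$$
We have $pt'\ge\theta$, and in the second case $t-qs\ge pt\ge\theta$. Thus
$$H\le1-\theta u+(1-u)s.\tag{4.1}$$
Put $b=(1-\theta)u=\kappa/\Lambda$. Since $\Lambda\ge2$,
$$b\le\kappa_0/2\le3/8\quad\text{if }\theta<1/2,\qquad\qquad b<1/2\quad\text{if }\theta=1/2.\tag{4.2}$$

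**Case 1: $n=1$.** Here $V=m(1-t)$ and $\theta\le t'\le t/2$. Also $s\le\frac{t(1-t)}{2-t}\le\frac t2-\frac{t^2}4$. Therefore
$$\kappa(2-u)=H\le1-tu+s\le1-\theta u+\frac{t(1-u)}2-\frac{t^2}4\le1-\theta u+\frac{(1-b)^2}4 .$$
Using $\kappa\ge\kappa_0$ and $\kappa_0-\theta\le\frac23(1-\theta)$, we get $2\kappa_0\le\frac54+\frac b6+\frac{b^2}4$. This contradicts (4.2), since $\kappa_0>2/3$, and $\kappa_0=3/4$ when $\theta=1/2$.

**Case 2: $n\ge2$.** Define $T\in(0,1)$ by $\theta=T^2(1-b)$. By (3.5), $t_1^2\le tt'\le T^2$, so $0\le s\le T$ and $z\ge s(1-T)$. Lemma 4.1 and (4.1) give
$$\kappa_0(2-u)\big(0.94+s(1-T)\big)-1+\theta u-(1-u)s\le0.\tag{4.3}$$
The left-hand side is affine in $s$. For a contradiction, it suffices to show that it is positive at $s=0$ and at $s=T$.

At $s=0$ it is at least $1.88\kappa_0-1-0.63b$, which is positive by (4.2).

At $s=T$, after multiplication by $1-\theta$, it becomes
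$$\begin{aligned}Q={}&\frac{4+T^2(1-b)}6\,(0.94+T-T^2)\big[2(1-T^2)(1-b)+b\big]\\&-(1-T^2)(1-b)(1+T)-b\big(1-T^2(1-b)\big).\end{aligned}$$
This is a concave quadratic function of $b$. By (4.2), it is enough to check three boundary cases.

1. If $b=0$ and $T^2\le1/2$, then
$$3Q=(1-T^2)(0.76+T-3.06T^2+T^3-T^4).$$
The last factor is concave, and it is positive at $T=0$ and $T=1/\sqrt2$.

2. If $\theta=1/2$, so that $T^2\ge1/2$, then
$$2T^2Q=0.205-0.25T-0.75T^2+T^3.$$
This is increasing for $T\ge1/\sqrt2$ and exceeds $0.006$ at that point.

3. If $b=3/8$, then
$$\begin{aligned}384Q&=7.04+176T-325.7T^2-15T^3+208T^4-50T^5+50T^6\\&\ge7+T(176-341T+195T^3).\end{aligned}$$
The last bracket is positive, since $88+88+195T^3\ge342T$ by the arithmetic–geometric mean inequality.

Thus $Q>0$, contradicting (4.3). ∎

## 5. Proof of Theorem 1.2

To pass to finite orders, we use a variant of Bennett's argument [2] which also involves the mean of the positive part. Put $h(y)=2(\cosh y-1)/y^2$, $h(0)=1$, and note that $h(y)\le e^{y^2/12}$.

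**Lemma 5.1.** *Let $-1\le\xi\le a$ with $a>0$, $\mathbb E\xi=0$, $\mathbb E\xi^2\le s$, and $\tau=\mathbb E\xi_+$. If $a\tau\le(1-\varepsilon)s/2$ with $0\le\varepsilon\le1$, then for $\alpha\ge2$ and $y=(\alpha-2)a$,*
$$\mathbb E(1+\xi)^\alpha\le1+\binom\alpha2s\Big(h(y)-\frac{\varepsilon y}3\Big).$$

**Proof.** Put $\psi(x)=\int_0^1(1-t)e^{(\alpha-2)tx}dt$. By Taylor's formula,
$$\mathbb E(1+\xi)^\alpha\le1+\alpha(\alpha-1)\,\mathbb E\,\xi^2\psi(\xi).$$
The function $x\psi(-x)$ has derivative $\int_0^1te^{-(\alpha-2)tx}dt$, so it is concave. Its slope $c$ at $x=a$ lies in $[0,\psi(-a)]$.

Use the tangent at $x=a$ for negative $\xi$, and $\psi(\xi)\le\psi(a)$ for positive $\xi$. With $s_+=\mathbb E\xi_+^2\le a\tau$ and $\mathbb E\xi_-=\tau$, we get
$$\begin{aligned}\mathbb E\,\xi^2\psi(\xi)&\le s_+\psi(a)+a\tau(\psi(-a)-c)+c(s-s_+)\\&\le a\tau\big(\psi(a)+\psi(-a)-2c\big)+cs\\&\le\frac s2\big[(1-\varepsilon)\psi(a)+(1+\varepsilon)\psi(-a)\big].\end{aligned}$$
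It remains to note that $\psi(a)+\psi(-a)=h(y)$ and $\psi(a)-\psi(-a)\ge y/3$. ∎

We shall combine this with the inequality
$$1+xh(y)\le1+xe^{x/2}\le e^x\qquad(y^2\le6x).\tag{5.1}$$
From now on $\xi=f_Z-1$, so that $\mathbb E\xi^2=\chi^2$ and $\tau\le\frac12\sqrt{\chi^2}$.

**Lemma 5.2.** *Let $\theta\le0.027$ and $a=\max\{0.69\theta,f_1-1\}$. Then $\xi\le a$ and*
$$a\tau\le\theta^2\max\{0.244+1.5\theta,\ 0.2411+9.1\theta\}.$$

**Proof.** In this range $e^{\Phi(\theta)}\le1+0.69\theta$, so $\xi\le a$ by Proposition 4.2. If $a=0.69\theta$, the claim follows from Lemma 2.2.

Otherwise $\log f_1\ge0.68\theta$. Then (2.1) with $C=2.5$ gives $\lambda\le1.72$, and hence $P\le0.22$. Applying (2.1) again, now with $C=1.2$,
$$\log f_1\le\theta\big(1+1.2\sqrt{\lambda\theta}-\lambda/2\big)\le\theta(1-0.45\lambda+7.2\theta).$$
Also $a\le(1+0.51\theta)\log f_1$, since $f_1\le e^\theta$.

The function $(1-0.45\lambda)\sqrt{1-e^{-\lambda}}$ is log-concave on $(0,1.72]$, with maximum $0.4903\ldots$ near $\lambda=0.6$. As $f_0\le1$, we have $\tau\le a(1-e^{-\lambda})$. Thus
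$$a\tau\le\theta^2(0.491+7.6\theta)^2\le\theta^2(0.2411+9.1\theta).\qquad∎$$

**Proof of (1.1).** The bound $D_\alpha\le\theta$ follows from Proposition 4.2. For the other bound, we may assume that $2\le\alpha<\infty$, by monotonicity in $\alpha$.

Put $s=\frac12\theta^2(1+40\theta)\ge\chi^2$, and note that $(e^\theta-1)^2\le\theta^2(1+1.4\theta)\le3s$. If $\theta\ge0.027$, take $a=e^\theta-1$. Then $a^2\le s$, and so $a\tau\le s/2$. If $\theta<0.027$, take $a\le e^\theta-1$ from Lemma 5.2, which gives the same inequality.

Lemma 5.1 with $\varepsilon=0$, and (5.1) with $x=\binom\alpha2s$, yield $D_\alpha\le\alpha s/2$. ∎

**Proof of (1.2).** If $\alpha\theta\ge4$, use $D_\alpha\le\theta$. Otherwise $\theta<4\cdot10^{-4}$, and Lemma 5.2 gives $a\tau\le0.245\,\theta^2$.

Apply Lemma 5.1 with $s=\frac12\theta^2(1+12\theta)$ and $\varepsilon=0.02$. Here $6800\,\theta\le y\le4.001$, so that
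$$12\theta\,h(y)\le40\,\theta\le\varepsilon y/3.$$
Hence $\mathbb E(1+\xi)^\alpha\le1+xh(y)$ with $x=\binom\alpha2\theta^2/2$, and (5.1) completes the proof. ∎

**Optimality.** If $n=1$, then $D_\infty=\theta$ and, as $\theta\to0$,
$$D_\alpha=\theta+\frac{\log\big((1-\theta)^\alpha+\theta\big)}{\alpha-1}=\frac{\theta^2}2+O(\theta^3),$$
with the usual limit at $\alpha=1$. This settles $\alpha\le2$ and $\alpha=\infty$.

For $2<\alpha<\infty$, take $n=\lceil1/\theta\rceil$ and all $p_j=\theta$. Then $\lambda\to1$ and $(f_k-1)/\theta\to\frac12(k-(k-1)^2)$ for each $k$. This limit has second moment $1/2$ under the Poisson law of mean $1$. Fatou's lemma, applied to $(1+\xi)^\alpha-1-\alpha\xi\ge0$, gives $\liminf D_\alpha/\theta^2\ge\alpha/4$. ∎

## 6. Differences of Poisson Variables

For independent Poisson variables $Y_1,Y_2$ with means $\eta,\zeta$, put $y=\eta+\zeta$ and
$$S_l(\eta,\zeta)=\sqrt{2\pi y}\ \mathbb P\{Y_1-Y_2=l\}.$$

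**Lemma 6.1.** *We have $S_l(\eta,\zeta)\le B(y)$. If $l\ne0$ or $y\ge1.82$, then $S_l(\eta,\zeta)\le1.105$. Moreover, $B$ decreases on $[0.8,\infty)$, and*
$$\log\big(B(y)/c_*\big)\le0.0528-0.0598\,y,\qquad1.2\le y\le2.2.\tag{6.1}$$

**Proof.** The characteristic function of $Y_1-Y_2$ has modulus $e^{-y(1-\cos t)}$. This gives the first bound by Fourier inversion.

Bessel's equation yields $B''+2B'=-B/(4y^2)$. Thus $e^{2y}B'$ decreases, and $B$ decreases beyond its maximum point $y_0=0.7899\ldots$ Differentiating once more, we see that $e^{2y}B''$ increases for $y>y_0$. So $B$ is first concave and then convex there.

The power series of $I_0$ gives
$$B(1.2)<1.153,\qquad B'(1.2)<-0.08,\qquad B(1.82)<1.105,\qquad B(2.2)<1.084 .$$
Hence $B(y)\le1.153-0.069(y-1.2)$ on $[1.2,2.2]$, which implies (6.1). The case $y\ge1.82$ is also settled.

Finally, let $y\le1.82$ and, by symmetry, $l\ge1$. Since $(l+j)!\ge2^{l+j-1}$ and $\eta\le2$, we have $\mathbb P\{Y_1-Y_2=l\}\le\eta\,e^{-y+\eta\zeta/2}$. Writing $\zeta=sy$, we obtain
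$$S_l\le\sqrt{2\pi}\,y^{3/2}e^{-y}(1-s)e^{1.66s(1-s)}\le1.028\,e^{0.66s-2.16s^2}<1.105.\qquad∎$$

## 7. Proof of Theorem 1.3

If $k\le1$ or $\theta\le1/2$, we already know that $f_k\sqrt{1-\theta}\le e^\theta\sqrt{1-\theta}\le\sqrt{e/2}<c_*$.

Suppose that (1.3) fails for some $k\ge2$, and take the maximizer in problem (B). It has $\theta>1/2$, so Lemmas 3.2–3.3 apply with $\gamma=1/(2(1-\theta))>1$. Since $m\ge kp'>1$, necessarily $n\ge2$.

Write $\pi_s(j)=e^{-s}s^j/j!$. Expanding the convolution of the binomial and Poisson laws gives
$$f_k\,\pi_n(n)\,\pi_k(k)=\sum_{j=0}^\nu\pi_{kp'}(j)\,\pi_{nq}(n-j)\,\pi_{kq'}(k-j),\tag{7.1}$$
and the summands are proportional to $\mathbb P\{N=j\}$. We use Stirling's formula in the form
$$\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{\beta(x)},$$
where $\beta$ is decreasing and $0<\beta(x)<1/(12x)$.

**Case 1: $K\ge3$, and either $n\ne k$ or $nq+kq'\ge1.82$.** By (7.1),
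$$f_k\,\pi_n(n)\pi_k(k)\ \mathbb E\frac1{\pi_{kp'}(N)}\le\frac{S_{n-k}(nq,kq')}{\sqrt{2\pi(nq+kq')}}.$$
The second derivative of $\log\Gamma(x+1)$ is at least $1/(\nu+1)$ on $[0,\nu]$, and $kp'-m\log(kp')\ge m-m\log m$. So Jensen's inequality gives
$$\log\mathbb E\frac1{\pi_{kp'}(N)}\ge\frac12\log(2\pi m)+\beta(m)+\frac V{2(\nu+1)}.$$
Using $\beta(m)\ge\beta(\nu)$ and Lemma 6.1, we arrive at
$$f_k\sqrt{1-\theta}\le1.105\,\Big(\frac{1-\theta}{t'q+tq'}\Big)^{1/2}\exp\Big\{\frac1{12K}-\frac V{2(\nu+1)}\Big\}.\tag{7.2}$$

Put $\omega=qq'/(1-\theta)$. Since $qq'\le(1-\sqrt\theta)^2$, we have $\omega\le3-2\sqrt2<0.172$. By (3.5),
$$\frac{t'q+tq'}{1-\theta}\ge1-\omega+\omega u(p+\theta)\ge1-\omega(1-u).$$
Moreover, $V=m\omega(1-u/2)$ and $m/\nu\ge\sqrt\theta$. As $\nu\ge2$, this gives
$$\frac V{2(\nu+1)}\ge0.235\,\omega(1-u/2).$$
Finally, $u\ge1/(k+\frac12)\ge6/(7K)$, and $-\frac12\log(1-x)\le0.55x$ for $0\le x\le0.172$. Hence the logarithm of the product of the last two factors in (7.2) is at most
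$$\omega(0.315-0.4325u)+\frac1{12K}\le0.172\Big(0.315-\frac{0.37}K\Big)+\frac1{12K}<0.061 .$$
Since $1.105\,e^{0.061}<1.175<c_*$, this case is impossible.

**Case 2: $n=k$, and either $k=2$ or $k(q+q')<1.82$.** Now $t=t'$, so (3.6) gives $q'\le q$, and therefore $p'\ge\sqrt\theta>1/\sqrt2$. Put $r=q'/p'$ and $\zeta=kr$. Then
$$r<\sqrt2-1,\qquad\zeta<1.287,\qquad kq+\zeta\ge1.707\,\zeta .$$

Insert $\pi_{kp'}(k-i)\le\pi_k(k)\,e^{kq'}p'^{\,k-i}$ in (7.1). Since $k(1-\theta)=p'(kq+\zeta)$, we get
$$f_k\sqrt{1-\theta}\le S_0(kq,\zeta)\,e^X,\qquad X=\frac1{12k}+\zeta-\Big(k+\frac12\Big)\log(1+r).$$
By $\log(1+r)\ge2r/(2+r)$,
$$X\le\frac1k\Big(\frac1{12}-\frac{\zeta(1-\zeta)}{2+r}\Big)=\frac r{12\zeta}+\frac{(\zeta-1)r}{2+r}.\tag{7.3}$$
We consider three ranges of $\zeta$, recalling that $r\le\zeta/2$.

If $\zeta\le1/4$, use $I_0(2\sqrt{\eta\zeta})\le e^{\eta\zeta}$ and maximize over $\eta$. This gives
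$$\log S_0\le\tfrac12\log\tfrac\pi e-\zeta^2-\tfrac12\log(1-\zeta)\le\tfrac12\log\tfrac\pi e+\tfrac12\zeta-\tfrac23\zeta^2 .$$
Also $X\le\max\{0,\frac1{24}-\frac4{17}\zeta(1-\zeta)\}$. For either term of the maximum, the sum of the two bounds is increasing on $[0,1/4]$. It is therefore at most $\frac12\log\frac\pi e+\frac1{12}<0.156<\log c_*$.

If $1/4\le\zeta\le0.72$, then $12\zeta(1-\zeta)\ge2+\zeta/2$. Hence $X\le0$, while $S_0\le c_*$.

If $0.72\le\zeta<1.287$, we may assume that $X>0$. The last expression in (7.3) vanishes at $r=0$, and it is convex in $r$ for $\zeta\le1$ and increasing for $\zeta\ge1$. So we may replace $r$ by $\sqrt2-1$. Since $S_0\le B(1.707\zeta)$, (6.1) gives
$$\log\frac{S_0\,e^X}{c_*}\le\frac{0.0346}\zeta+0.0696\,\zeta-0.1187 .$$
The right-hand side is convex and negative at both endpoints.

In all three ranges $f_k\sqrt{1-\theta}\le c_*$, a contradiction. This proves (1.3).

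To see that the constant is optimal, take $n=k\to\infty$ and $q=q'=y_0/(2k)$ in the identity (7.1), which holds for all values of the parameters. Then $k(1-\theta)\to y_0$, and $\pi_{kp'}(k-i)/\pi_k(k)\to1$ for each fixed $i$. By Fatou's lemma, $\liminf f_k\sqrt{1-\theta}\ge B(y_0)=c_*$. Each of these laws is a limit of Bernoulli convolutions. ∎

**Remark 7.1.** The numbers $40$ and $10^4$ in Theorem 1.2 are not optimized. Some restriction on $\alpha$ is needed in (1.2): for $n=1$ and $p_1=1/2$, one has $D_5=0.341\ldots>5/16$. We have not determined the exact supremum of $D_\alpha$ at a given $\theta$ for general finite $\alpha$, nor that of $D_\infty$ at a given $\theta>1/2$.
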